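\documentclass[onecolumn,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Exact thermodynamic scaling of percolation in interacting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correlated behaviour in an interacting system can be described as percolation on a network. Numerical fits have suggested that such transitions obey the Rushbrooke equality $\alpha+2\beta+\gamma=2$. We study this relation rigorously, using the cluster free energy. We first prove $\alpha+2\beta+\gamma\geq2$ for percolation with arbitrary dependence, where $\alpha$ is measured uniformly in the ghost field and may be negative. We then prove the equality, together with Widom's relation, for Gaussian interactions on every homogeneous transient network on which $\gamma$ exists. The couplings may have infinite range, and no geometric assumption is needed. Finally, we show that $-\alpha=\gamma=\max\{1,4/(d-2)\}$ whenever the network has spectral dimension $d>2$. The equality is therefore unconditional on all homogeneous transient networks of finite range, including the cubic lattice. An example shows that it can fail without homogeneity.
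\end{abstract}
\maketitle

An interacting system defines a random network once its strongly correlated units are joined by edges. The onset of collective behaviour is then a percolation transition. A basic question is whether this transition follows the laws of thermal phase transitions. One of these is Rushbrooke's inequality $\alpha+2\beta+\gamma\geq2$ \cite{Rush}, which the static scaling hypothesis turns into an equality.

Hassan \emph{et al.} tested this relation numerically on lattices \cite{Hassan}. Xu, Sun and Tian proposed an entropy for general interacting systems and reported fitted exponents consistent with the equality in six models \cite{XST}. These works do not prove the relation or say when it holds. Two obstacles stand in the way of a proof. Rushbrooke's argument uses convexity and bounds the full specific heat, so it loses the singular part when $\alpha<0$, as is expected in percolation. The reverse inequality does not follow from thermodynamics at all. Proofs of scaling relations usually rest on special geometry, such as planarity \cite{Kesten}, or on mean-field behaviour.

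Here we remove the first obstacle for all interacting systems. We remove the second for the Gaussian model introduced by Lupu \cite{Lupu}, which is strongly correlated and is not mean-field in low dimensions. Our proof of the equality does not use the values of the exponents. We compute them separately, with the results shown in Table~\ref{Tab}.

\begin{table}[h]
\begin{tabular}{lccccc}
\hline
Network & $\alpha$ & $\beta$ & $\gamma$ & $\delta$ & $\alpha+2\beta+\gamma$\\\hline
Growth degree 3 (e.g., $\Z^3$) & $-4$ & $1$ & $4$ & $5$ & $2$\\
Growth degree 4 (e.g., $\Z^4$, Heisenberg group) & $-2$ & $1$ & $2$ & $3$ & $2$\\
Growth degree 5 & $-4/3$ & $1$ & $4/3$ & $7/3$ & $2$\\
All faster growth & $-1$ & $1$ & $1$ & $2$ & $2$\\
$\Z^D$, $J_{xy}\propto|x-y|^{-D-\sigma}$, $D/3<\sigma<\min\{2,D\}$ & $-\frac{2\sigma}{D-\sigma}$ & $1$ & $\frac{2\sigma}{D-\sigma}$ & $\frac{D+\sigma}{D-\sigma}$ & $2$\\\hline
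\end{tabular}
\caption{\label{Tab}Exact exponents of Gaussian networks. The first four rows cover every homogeneous transient network of finite range.}
\end{table}

\paragraph*{Preliminaries.---} Consider a system with control parameter $\rho$ in the infinite-size limit. Let $M\in\{1,2,\dots,\infty\}$ be the size of the cluster of a typical unit. The order parameter, the susceptibility and the Fortuin--Kasteleyn free energy \cite{FK} in a ghost field $h\geq0$ are
\begin{align}
\theta(\rho)=\Pb_\rho(M=\infty),\qquad \chi(\rho)=\E_\rho[M;M<\infty],\qquad F(\rho,h)=\E_\rho\big[e^{-hM}/M;M<\infty\big].
\end{align}
Thus $F(\rho,0)$ is the number of finite clusters per unit. We assume $\theta=0$ below a critical point $\rho_c$. When they exist, the finite exponents $\beta,\gamma,\delta$ are defined as $\varepsilon\downarrow0$ and $m\to\infty$ by
\begin{align}
\theta(\rho_c+\varepsilon)=\varepsilon^{\beta+o(1)},\qquad \chi(\rho_c-\varepsilon)=\varepsilon^{-\gamma+o(1)},\qquad \Pb_{\rho_c}(M>m)=m^{-1/\delta+o(1)}.
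\end{align}
The exponent $2-\alpha$ measures what remains of $F$ after its regular part is subtracted. We say that $F$ has \emph{order} $s\geq0$ if there are $C,\varepsilon_0>0$ and polynomials $\Pi_h$ of degree at most $s$ such that
\begin{align}
|F(\rho_c+\varepsilon,h)-\Pi_h(\varepsilon)|\leq C|\varepsilon|^s\qquad\text{for all }|\varepsilon|\leq\varepsilon_0,\ h\geq0.\label{order}
\end{align}
Then $2-\alpha$ is the supremum of such $s$. Requiring Eq.~(\ref{order}) only at $h=0$ defines the zero-field exponent $\alpha_0\leq\alpha$.

We use $F$ because the entropy of Ref.~\cite{XST} does not supply an independent leading exponent. Per unit, that entropy tends to $\theta\log2$, so its specific heat is proportional to $\rho\,\theta'(\rho)$. For a pure power law, its leading power gives $\alpha=1-\beta$. On the Erd\H{o}s--R\'enyi network, where $\beta=\gamma=1$, the Rushbrooke sum would then be $3$.

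\paragraph*{The idea.---} A weak ghost field changes $F+h$ by at least $h\theta$ above the transition and by at most $h^2\chi/2$ below it. At $h\approx\theta/\chi$, no polynomial can absorb this mismatch. The singular part of $F$ is therefore at least of order $\theta^2/\chi$.

The reverse bound says that many distinct large clusters force a small susceptibility. In a Gaussian system, the susceptibility is controlled by the time for which a random walk avoids all large clusters. The walk meets new clusters at a rate equal to their total capacity per unit. We show that the probability of meeting none is exponentially small in the expected number met. The susceptibility is therefore at most a constant times the inverse of this rate, whatever the geometry.

\paragraph*{The theory.---} The first argument needs no model (see Sec.~\ref{S1} in the supplementary materials, SM).

\begin{theorem}\label{T1}
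Every system for which $\beta$ and $\gamma$ exist satisfies $\alpha+2\beta+\gamma\geq2$.
\end{theorem}

Neither independence nor monotonicity is assumed. The theorem applies to each model of Ref.~\cite{XST} whenever its infinite-size limit and these two exponents exist.

For the equality, let $V$ be a countable set with symmetric couplings $J_{xy}\geq0$, where $J_{xx}=0$ and $\sum_yJ_{xy}=1$. Fix a unit $o$. We call the network \emph{homogeneous} if a transitive group of its symmetries obeys the mass-transport principle: $\sum_yf(o,y)=\sum_yf(y,o)$ for every invariant $f\geq0$. This includes all translation-invariant couplings on countable groups and all unimodular transitive graphs \cite{LP}. The network has \emph{finite range} if $J_{oy}>0$ for finitely many $y$. It is \emph{transient} if the Green function $g=\sum_{n\geq0}J^n$ is finite. We write $g_0=g(o,o)\geq1$.

A \emph{Gaussian network} is a homogeneous transient network carrying a Gaussian field $\varphi$ with constant mean $a$ and covariance $g$. This field is a stationary state of identical noisy Kuramoto oscillators, linearized around synchrony. Given $\varphi$, edges are occupied independently with probabilities \cite{Lupu}
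\begin{align}
1-\exp\big(-2J_{xy}\varphi_x^+\varphi_y^+\big),\qquad \varphi^+=\max\{\varphi,0\}.\label{rule}
\end{align}
The control parameter is $a$ and the critical point is $a=0$. Our main result is the following (see Sec.~\ref{S2} in SM).

\begin{theorem}\label{T2}
On every Gaussian network for which $\gamma$ exists, $\beta=1$, $\alpha=\alpha_0=-\gamma$ and $\delta=1+\gamma$. Hence
\begin{align}
\alpha+2\beta+\gamma=2,\qquad \gamma=\beta(\delta-1),\qquad \alpha+\beta(\delta+1)=2.
\end{align}
\end{theorem}

In particular, the number of clusters per unit is singular at the critical point, even at zero field.

\paragraph*{Thermodynamic meaning.---} Let $K$ be the cluster of $o$, and write $\langle f\rangle=\E_0[f;\varphi_o>0]$. Each cluster with positive field carries a random energy $U>0$ such that, for finite $A\subset V$,
\begin{align}
\Pb_a(K=A,\ \varphi_o>0)=\big\langle e^{-a^2U/2}\one_{K=A}\big\rangle.\label{Boltz}
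\end{align}
Finite clusters thus have exact Boltzmann weights, with inverse temperature $a^2/2$. For finite range, $U$ is an electrostatic capacity, and this structure is due to Drewitz, Pr\'evost and Rodriguez \cite{DPR1,DPR2}. Define
\begin{align}
n(t)=\big\langle M^{-1}\one_{U>t}\big\rangle,\qquad \chi_t=\big\langle M\one_{U\leq t}\big\rangle.
\end{align}
These are the density of clusters with energy above $t$ and the susceptibility of the remaining clusters.

\begin{theorem}\label{T3}
On every Gaussian network there are $c,C>0$, depending only on $g_0$, such that
\begin{align}
\frac{c}{t\,\chi_{2t}}\leq n(t)\leq\frac{C}{t\,\chi_t}\qquad\text{for all }t\geq1.\label{main}
\end{align}
\end{theorem}

At $t=a^{-2}$, the quantities $n(t)$, $\chi_t$ and $1/t$ play the roles of the singular free energy, $\chi$ and $\theta^2$. Equation~(\ref{main}) is the Rushbrooke equality at each scale, and it holds even where exponents do not exist.

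\paragraph*{The computation.---} Let $p(s)$ be the return probability at time $s$ of the continuous-time walk with jump rates $J$. The network has spectral dimension $d$ if $p(s)=s^{-d/2+o(1)}$, with $d=\infty$ for decay faster than every power. Let $\kappa(a)=\langle e^{-a^2U/2}/M\rangle$ be the density of finite clusters with positive field. Its regular part is removed, up to order $a^8$, by the difference
\begin{align}
F_{\rm sing}(a)=\sum_{j=0}^4(-1)^j\binom4j\kappa\big(\sqrt j\,a\big).
\end{align}
We write $\asymp$ for equality up to constant factors.

\begin{theorem}\label{T4}
If a Gaussian network has spectral dimension $d\in(2,\infty]$, then $\gamma$ exists and equals $\max\{1,4/(d-2)\}$. Every Gaussian network of finite range has such a $d$. For finite range and $d\neq6$, as $a\downarrow0$,
\begin{align}
\chi(\pm a)\asymp a^{-\gamma},\qquad F_{\rm sing}(a)\,\chi(\pm a)\asymp\theta(a)^2.\label{amp}
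\end{align}
\end{theorem}

The proof is in Sec.~\ref{S3} in SM. The last row of Table~\ref{Tab} uses the known value $d=2D/\sigma$ \cite{BL}.

Homogeneity cannot be dropped. Suppose that a typical unit lies in a Gaussian module $\Z^3$ or in a separate module $\Z^7$, each with probability $1/2$. Then $F$, $\theta$ and $\chi$ are averages over the two modules. The first module gives $\gamma=4$ and the second gives $\alpha=\alpha_0=-1$. Since $\beta=1$, the Rushbrooke sum is $5$.

\paragraph*{Agreement with earlier results.---} For finite range, $\beta=1$ is known \cite{DW,DPR1,DPR2}. So are $\gamma=4$ on $\Z^3$ \cite{DPR2}, $\gamma=2$ on $\Z^4$, and $\delta$ on $\Z^d$ \cite{DPR3,CD1}. The last two results rely on one-arm estimates such as those of Refs.~\cite{CD1,CD2}. Our values agree with them, and our $\alpha$ confirms the hyperscaling prediction $2-\alpha=2d/(d-2)$ for $d\leq6$ \cite{DPR2}. Those results on cluster volumes, and the recent work in Refs.~\cite{DPR4,CD3}, concern lattices or finite-range graphs with polynomial volume growth and polynomial Green function decay. Some of them cover fractal graphs that are not homogeneous. To our knowledge, $\alpha$ has not previously been derived from the free energy of this model, and Theorems~\ref{T2}--\ref{T4} are new in their generality.

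\paragraph*{Conclusion.---} The Rushbrooke inequality holds for percolation in every interacting system whose exponents exist. The equality is not automatic, but it holds for Gaussian interactions on homogeneous networks, where the spectral dimension determines all four exponents. We have not proved the equality for the six models simulated in Ref.~\cite{XST}, and we do not claim Theorem~\ref{T1} for $\alpha_0$ in general.

\appendix
\section*{Supplementary materials}

\subsection{Thermodynamics of arbitrary interacting systems}\label{S1}

We prove Theorem~\ref{T1}. Put
\begin{align}
\Phi(\rho,h)=F(\rho,h)-F(\rho,0)+h=h\theta(\rho)+\E_\rho\Big[\frac{e^{-hM}-1+hM}{M};M<\infty\Big].
\end{align}
Since $0\leq e^{-x}-1+x\leq x^2/2$ for $x\geq0$, we have $h\theta\leq\Phi\leq h\theta+h^2\chi/2$.

Suppose that $F$ has order $s$, and fix an integer $k>s$. Let $\rho_j=\rho_c+(1-2j)\varepsilon$ for $0\leq j\leq k$, so that only $\rho_0$ lies above $\rho_c$. Put $\chi_*=\max_{1\leq j\leq k}\chi(\rho_j)=\varepsilon^{-\gamma+o(1)}$. A $k$-th difference annihilates $\Pi_h-\Pi_0$. Hence, uniformly in $h$,
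\begin{align}
C\varepsilon^s\geq\sum_{j=0}^k(-1)^j\binom kj\Phi(\rho_j,h)\geq h\theta(\rho_0)-2^{k-2}h^2\chi_*.
\end{align}
At $h=2^{1-k}\theta(\rho_0)/\chi_*$, the right side equals $2^{-k}\theta(\rho_0)^2/\chi_*=\varepsilon^{2\beta+\gamma+o(1)}$. Thus $s\leq2\beta+\gamma$. \qed

\subsection{Thermodynamics of Gaussian networks}\label{S2}

We may restrict the network to the connected component of $o$. In Secs.~\ref{S21}--\ref{S25} it has finite range. There, $c$ and $C$ depend only on an upper bound for $g_0$, and not on the degree. This lets us remove the range restriction in Sec.~\ref{S26}. Throughout, $t\geq1$ and $\Psi(x)=\Pb_0(\varphi_o>x)$.

\subsubsection{Cable representation and known facts}\label{S21}

Replace each edge $xy$ by a cable of length $1/J_{xy}$, and extend $\varphi$ by independent standard Brownian bridges. Equation~(\ref{rule}) is the probability that $\varphi>0$ on the whole cable. The covariance $g$ of the extended field is the Green function of Brownian motion $B$ on the cables. For a vertex $x$, the function $g(x,\cdot)$ is linear on each cable.

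Let $A$ be compact with finitely many components. Its hitting probability is $H_A(z)=\int g(z,w)\,e_A(dw)$, where the equilibrium measure $e_A$ lives on the boundary of $A$. The capacity ${\rm cap}(A)$ is the mass of $e_A$. It is monotone and subadditive. It equals the infimum of $\int(f')^2$ over compactly supported $f$ with $f\geq1$ on $A$. It also equals the supremum of $1/\iint g\,d\mu\,d\mu$ over probability measures $\mu$ on $A$.

A \emph{sign cluster} is the closure of a component of $\{\varphi\neq0\}$. Let $\cK_x$ be the sign cluster of a vertex $x$, and write $x\leftrightarrow y$ if $\cK_x=\cK_y$. Set $\cK=\cK_o$ and $U={\rm cap}(\cK)$. When $\varphi_o>0$, we have $K=\cK\cap V$ and
\begin{align}
U\geq M^2\Big/\sum_{x,y\in K}g(x,y).\label{var}
\end{align}
Let $\Pb^{\cC}$ be the law of the centred field with zero boundary values on $\cC$. Its covariance $g_{\cC}$ is the Green function of $B$ killed on $\cC$. We use three published facts.

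(F1) Under $\Pb_0$, all sign clusters are compact, and $\langle e^{-a^2U/2}\rangle=\Psi(|a|)$ (Theorem 1.1 and Corollary 1.2 of Ref.~\cite{DPR1}). Equivalently, for $u\geq1/g_0$,
\begin{align}
\langle\one_{U>u}\rangle=\pi^{-1}\arcsin\big((g_0u)^{-1/2}\big).\label{law}
\end{align}

(F2) Let $\cC$ be the union of the sign clusters of finitely many fixed vertices. Under $\Pb_0$, given $\cC$ and the field on it, the field outside has law $\Pb^{\cC}$. This is the strong Markov property \cite{Lupu,DPR2}.

(F3) Under $\Pb^{\cC}$, the components of $\{\varphi\neq0\}$ are distributed as the clusters of a Poisson process of loops, restricted to the loops that avoid $\cC$ \cite{Lupu,DPR1}. Hence $\{\varphi\neq0\}$ satisfies the Harris--FKG inequality and is stochastically smaller than under $\Pb_0$. Moreover, for $x,y\notin\cC$ (Propositions 2.1 and 5.2 of Ref.~\cite{Lupu}),
\begin{align}
\Pb^{\cC}(x\leftrightarrow y)=\frac2\pi\arcsin\frac{g_{\cC}(x,y)}{\sqrt{g_{\cC}(x,x)g_{\cC}(y,y)}}.\label{arcsin}
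\end{align}
We set this probability to zero if $x$ or $y$ lies in $\cC$.

\subsubsection{Boltzmann form of the cluster distribution}\label{S22}

The next identity is a two-parameter version of the exploration and change-of-level arguments in Refs.~\cite{LW,DW,DPR2}. Fix a vertex $y$ and put
\begin{align}
H=H_{\cK}(y),\qquad Q=g_0-g_{\cK}(y,y),\qquad Z=\varphi_y\one_{y\in\cK}.
\end{align}

\begin{lemma}\label{L1}
Let $a,b\in\mathbb R$ and $f\geq0$. For the field with covariance $g$ and mean $a+b\,g(y,\cdot)$, the expectation of $f(\cK)\one\{\varphi_o>0,\ \cK\text{ compact}\}$ equals
\begin{align}
\big\langle f(\cK)\exp\big(bZ-a^2U/2-abH-b^2Q/2\big)\big\rangle.
\end{align}
\end{lemma}

\begin{proof}
Let $D\ni y$ be a finite union of closed cables. Restrict to the event that $\cK$ lies in the interior of $D$, so that only the field on $D$ matters. By the Cameron--Martin formula, its density with respect to $\Pb_0$ is $\exp(\xi-\frac12{\rm Var}\,\xi)$, where $\xi=a\int\varphi\,de_D+b\varphi_y$.

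For $z\in D$ we have $\int g_{\cK}(z,w)\,e_D(dw)=1-H_{\cK}(z)$. Also $\int H_{\cK}\,de_D=U$. By (F2), given $\cK$ and the field on it, $\xi$ is therefore Gaussian with mean $bZ$ and variance ${\rm Var}\,\xi-a^2U-2abH-b^2Q$. Take the conditional expectation of the density, and let $D$ exhaust the network.
\end{proof}

The case $b=0$ gives Eq.~(\ref{Boltz}). Lowering the field only shrinks positive clusters, so they remain compact by (F1). Applying the lemma to $(-a,-b)$ with $f=1$ gives
\begin{align}
\big\langle\exp\big(-bZ-a^2U/2-abH-b^2Q/2\big)\big\rangle=\Psi\big(a+b\,g(o,y)\big),\qquad a,b\geq0.\label{two}
\end{align}

\subsubsection{Two estimates on sign clusters}\label{S23}

For neighbours $x,y$, consider the zero of $\varphi$ on the cable $xy$ that is closest to $x$. Let $s_{xy}$ be its distance from $y$, with $s_{xy}=0$ if there is no zero. Put $w_{xy}=\min\{1,1/s_{xy}\}$ and $Y_x=\sum_yw_{xy}$.

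\begin{lemma}\label{L2}
We have $\E_0e^{cY_o}\leq C$ and $U\leq\sum_{x\in\cK\cap V}Y_x$.
\end{lemma}

\begin{proof}
Condition on the vertex values, and write $J=J_{oy}$. For $1\leq s\leq1/(2J)$, let $z$ be the point of the cable $oy$ at distance $s$ from $y$. The event $s_{oy}<s$ requires that $\varphi$ has no zero between $o$ and $z$. Given also $\varphi_z$, this has probability at most $4J|\varphi_o\varphi_z|$. The conditional mean of $|\varphi_z|$ is at most $|\varphi_o|+|\varphi_y|+\sqrt s$.

Now $w_{oy}=\int_1^\infty\one_{s_{oy}<s}\,s^{-2}ds$, and the range $s>1/(2J)$ contributes at most $2J$. So the conditional mean of $w_{oy}$ is at most $CJ(1+\varphi_o^2+\varphi_y^2)$. The $w_{oy}$ lie in $[0,1]$ and are conditionally independent. For $0<\lambda\leq1$, Jensen's inequality then gives
\begin{align}
\E_0e^{\lambda Y_o}\leq\sum_yJ_{oy}\,\E_0\exp\big(2C\lambda(1+\varphi_o^2+\varphi_y^2)\big),
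\end{align}
which is bounded for small $\lambda$.

The set $\cK$ is the union of the stars at its vertices, where the star at $x$ follows each cable up to its first zero or its far end. Take a test function equal to $1$ on this star and on the cables $xy$ with $s_{xy}<1$. Let it be $0$ at all other vertices and linear in between. A neighbour with $s_{xy}\geq1$ costs energy $1/s_{xy}$. Any other neighbour costs at most $\sum_zJ_{yz}=1$. The star thus has capacity at most $Y_x$, and subadditivity finishes the proof.
\end{proof}

Call a sign cluster \emph{large} if it contains a vertex and its capacity in the full network exceeds $t$. For a deterministic set $R$, let $N(R)$ count the large clusters that meet $R$, and let $\cC(R)$ be their union. Put $\Lambda(R)=\E_0N(R)$. The set function $\Lambda$ is monotone, subadditive and continuous along increasing unions.

\begin{lemma}\label{L3}
For compact $R$ and $y\in V$,
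\begin{align}
\Pb_0\big(N(R)=0\big)&\leq2^{-\Lambda(R)},\label{avoid}\\
\Pb_0\big(o\leftrightarrow y,\ o\notin\cC(R)\big)&\leq\E_0\big[\Pb^{\cC(R)}(o\leftrightarrow y)\big].\label{off}
\end{align}
\end{lemma}

\begin{proof}
Let $W$ be the finite set of endpoints of cables that meet $R$, and order it. Each large cluster meeting $R$ contains a vertex of $W$. Call the first such vertex its representative.

For $I\subset W$, put $\cC_I=\bigcup_{x\in I}\cK_x$. Let $A_I$ be the event that every $x\in I$ is the representative of a large cluster meeting $R$. This event is determined by $\cC_I$ and the field on it. Let $D_I$ be the event that no large cluster other than those of $I$ meets $R$. Then $\sum_I\one_{A_I}=2^{N(R)}$, and the events $A_I\cap D_I$ partition the probability space.

Given $\cC_I$, the event $D_I$ is decreasing in the set $\{\varphi\neq0\}$ outside $\cC_I$. By (F2) and (F3), its conditional probability is at least $\Pb_0(N(R)=0)$. Therefore
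\begin{align}
1=\sum_I\Pb_0(A_I\cap D_I)\geq\E_0\big[2^{N(R)}\big]\,\Pb_0\big(N(R)=0\big),
\end{align}
and Jensen's inequality gives Eq.~(\ref{avoid}).

On $A_I\cap D_I$ we have $\cC(R)=\cC_I$. By (F2) and the Harris--FKG inequality, the left side of Eq.~(\ref{off}) is at most
$\sum_I\E_0[\one_{A_I}\Pb^{\cC_I}(D_I)\Pb^{\cC_I}(o\leftrightarrow y)]$. By (F2) again, this sum is the right side.
\end{proof}

\subsubsection{Susceptibility and the density of large clusters}\label{S24}

The capacity per unit carried by large positive clusters is $r(t)=\langle(U/M)\one_{U>t}\rangle$. Our central estimate is
\begin{align}
\chi_t\,r(t)\leq C.\label{key}
\end{align}
Start $B$ at $o$, independently of the field, and write $\mathbf E$ for its expectation. Let $\tau_0=0$ and $X_n=B_{\tau_n}$, where $\tau_{n+1}$ is the first time after $\tau_n$ at which $B$ is at a vertex other than $X_n$. Then $X$ is the walk with transition matrix $J$. Put $\Lambda_n=\Lambda(B[0,\tau_n])$.

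\emph{Step 1: the susceptibility is bounded by a survival time.} Let $q_{\cC}(x,y)=g_{\cC}(x,y)/g_{\cC}(y,y)$. This is the probability that Brownian motion from $x$ reaches $y$ without touching $\cC$, and we set it to zero if $y\in\cC$. Equation~(\ref{arcsin}) gives
\begin{align}
\Pb^{\cC}(o\leftrightarrow y)\leq\sqrt{q_{\cC}(o,y)\,q_{\cC}(y,o)}\leq\tfrac12\big[q_{\cC}(o,y)+q_{\cC}(y,o)\big].
\end{align}
Insert this into Eq.~(\ref{off}) and let $R\ni o$ exhaust the network. Then $q_{\cC(R)}$ decreases to $q_{\cC_\infty}$, where $\cC_\infty$ is the union of all large clusters. Summing over $y$ and using mass transport and sign symmetry, we get $2\chi_t\leq\sum_y\E_0\,q_{\cC_\infty}(o,y)$.

The last sum is the mean number of vertices that $B$ visits before touching $\cC_\infty$. It is at most the mean number of indices $n$ with $N(B[0,\tau_n])=0$. By Eq.~(\ref{avoid}),
\begin{align}
2\chi_t\leq\sum_{n\geq0}\mathbf E\,2^{-\Lambda_n}.\label{step1}
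\end{align}

\emph{Step 2: large clusters are met at rate at least $2r(t)$.} Let $\ell$ be a bounded stopping time for the filtration of $B$ at the times $\tau_n$. Put $G(z)=g(o,z)-\mathbf E\,g(X_\ell,z)$. At a vertex $x$, this is the mean number of visits of $X$ to $x$ before step $\ell$. Hence $\sum_{x\in V}G(x)=\mathbf E\ell$. Also, $G$ is linear on each cable.

For a compact connected set $A$, define $\hat e_A$ on $V$ by splitting each atom of $e_A$ linearly between the endpoints of its cable. Its total mass is ${\rm cap}(A)$. The probability that $B[0,\tau_\ell]$ meets $A$ is at least
\begin{align}
H_A(o)-\mathbf E\,H_A(X_\ell)=\int G\,de_A=\sum_{x\in V}G(x)\,\hat e_A(x).\label{hit}
\end{align}
Let each vertex of a large cluster $A$ send mass $\hat e_A(x)/|A\cap V|$ to $x$. Mass transport gives $\E_0\sum_{A\text{ large}}\hat e_A(x)=2r(t)$ for every $x$. Summing Eq.~(\ref{hit}) over large clusters and averaging over the field yields
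\begin{align}
\mathbf E\Lambda_\ell\geq2r(t)\,\mathbf E\ell.\label{step2}
\end{align}

\emph{Step 3: stopping at level $k$.} For an integer $k\geq1$, let $\zeta=\inf\{s:\Lambda(B[0,s])\geq k\}$. Let $\zeta'$ be the first time from $\zeta$ onwards at which $B$ is at a vertex. Let $\ell_k$ be the least $n$ with $\tau_n>\zeta'$. This is a stopping time. If $\zeta=\infty$, we put $\ell_k=\infty$, and then $\Lambda_n\leq k$ for all $n$. Otherwise, the path up to $\tau_{\ell_k}$ has three pieces.

The piece $B[0,\zeta)$ has $\Lambda\leq k$. The piece $B[\zeta,\zeta']$ lies in one closed cable, so it has $\Lambda\leq2$. The last piece is one step from the vertex $x=B_{\zeta'}$, to which the strong Markov property applies. This step reaches distance $s\leq1/J_{xy}$ along a cable $xy$ with probability
\begin{align}
\frac{1/s}{1-J_{xy}+1/s}\leq\min\{1,1/s\}.
\end{align}
To meet a large cluster other than $\cK_x$, it must reach distance $s_{yx}$ along some cable $xy$. Since $w_{yx}$ and $w_{xy}$ have the same law, the mean of $\Lambda$ on this piece is at most $1+\E_0Y_o\leq C$, by Lemma~\ref{L2}.

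Thus $\mathbf E\Lambda_{\ell_k\wedge j}\leq k+C$ for all $j$. Equation~(\ref{step2}) and monotone convergence give $2r(t)\mathbf E\ell_k\leq k+C$. Finally, $\Lambda_n<k$ implies $n<\ell_k$, and $2^{-\lambda}\leq\sum_{k>\lambda}2^{-k}$ for $\lambda\geq0$. By Eq.~(\ref{step1}),
\begin{align}
2\chi_t\leq\sum_{k\geq1}2^{-k}\,\mathbf E\ell_k\leq C/r(t).
\end{align}
This proves Eq.~(\ref{key}). \qed

\subsubsection{Bounds in terms of the Green function}\label{S25}

The estimates here are needed only for Theorem~\ref{T4}. The first has the form of Gladkov's three-point inequality for Bernoulli percolation \cite{Gladkov}, with one point at infinity. Its proof is different.

\begin{lemma}\label{L4}
For every vertex $y$, $\langle\one_{y\in K}\one_{U>t}\rangle\leq C\sqrt{g(o,y)/t}$.
\end{lemma}

\begin{proof}
Write $v=g(o,y)\leq g_0$. Equation~(\ref{two}) with $a=0$ gives $\langle1-e^{-bZ-b^2Q/2}\rangle\leq bv$. Since $Z\geq0$ when $\varphi_o>0$, the choice $b=s^{-1/2}$ gives $\langle\one_{Q>s}\rangle\leq Cv/\sqrt s$ for all $s>0$.

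Let $\mu$ be the sub-probability law of the first point of $\cK$ hit from $y$. In the inner product defined by the kernel $g$, we have $(e_{\cK},e_{\cK})=U$, $(e_{\cK},\mu)=H$ and $(\mu,\mu)=Q$. Hence $H^2\leq UQ$. With Eq.~(\ref{law}), this gives
\begin{align}
\langle\one_{H>\eta}\rangle\leq\langle\one_{U>\eta/v}\rangle+\langle\one_{Q>\eta v}\rangle\leq C\sqrt{v/\eta}.
\end{align}
Integrating over $0<\eta<1$ yields $\langle H\rangle\leq C\sqrt v$.

Now use Eq.~(\ref{two}) at $(a,0)$, $(0,1)$ and $(a,1)$, together with $1-e^{-aH}\leq aH$. Since $|\Psi''|\leq1$,
\begin{align}
\big\langle(1-e^{-a^2U/2})(1-e^{-Z-Q/2})\big\rangle\leq\Psi(0)-\Psi(a)-\Psi(v)+\Psi(a+v)+a\langle H\rangle\leq Ca\sqrt v.
\end{align}
Take $a=t^{-1/2}$. If $y\in K$ then $Q=g_0\geq1$. So on the event $\{y\in K,\ U>t\}$, both factors are at least $1-e^{-1/2}$.
\end{proof}

We now have three bounds:
\begin{align}
\chi_t&\geq c\sum_{y:\,g(o,y)\geq C/t}g(o,y),\label{B1}\\
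\langle M\one_{t<U\leq2t}\rangle&\leq C\sqrt t\sum_{y:\,g(o,y)\geq1/(4t)}g(o,y)^{3/2},\label{B2}\\
r(t)&\leq Ct^{-1/2}\log(1+t).\label{B3}
\end{align}
For Eq.~(\ref{B1}), subtract Lemma~\ref{L4} from $\langle\one_{y\in K}\rangle\geq g(o,y)/(\pi g_0)$, which follows from Eq.~(\ref{arcsin}). This gives $\langle\one_{y\in K}\one_{U\leq t}\rangle\geq c\,g(o,y)$ for each $y$ in the sum.

For Eq.~(\ref{B2}), suppose $U\leq2t$. Then Eq.~(\ref{var}) gives $M^2\leq2t\sum_{x,y\in K}g(x,y)$. Pairs with $g(x,y)<1/(4t)$ contribute at most $M^2/2$ to the right side, so
\begin{align}
M\leq\frac{4t}{M}\sum_{x,y\in K}g(x,y)\one_{g(x,y)\geq1/(4t)}.
\end{align}
Take expectations on $\{t<U\leq2t\}$. Mass transport replaces the average over $x\in K$ by $x=o$, and Lemma~\ref{L4} then applies.

For Eq.~(\ref{B3}), Lemma~\ref{L2} and mass transport give $r(t)\leq\langle Y_o\one_{U>t}\rangle$. Split according to whether $Y_o$ exceeds $C\log(1+t)$, and use Eq.~(\ref{law}) and the exponential moment of $Y_o$. Since $Y_o$ is at most the degree, the logarithm can be dropped if the constant may depend on the degree.

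\subsubsection{Extension to infinite range}\label{S26}

Let $p_s(x,y)$ be the transition kernel of the continuous-time walk. Symmetry and transitivity imply that $p_s(x,y)\leq p(s)$ and that $p$ is non-increasing. Since $\int_0^\infty p=g_0$, we have $sp(s)\to0$. Splitting $g=\int_0^\infty p_s\,ds$ at time $S$ gives
\begin{align}
\mathcal N(\eta):=\#\{y:g(o,y)>\eta\}\leq2S/\eta\qquad\text{whenever }\int_S^\infty p(s)\,ds\leq\eta/2.\label{count}
\end{align}

Suppose that $J$ has infinite range. Put $J^{(j)}=J\one_{J\geq1/j}$ and $\lambda_j=1-\sum_yJ^{(j)}_{oy}$, so that $0<\lambda_j\to0$. On $V\times\Z^3$, use the couplings $J^{(j)}$ within each copy of $V$ and $\lambda_j/6$ along each lattice direction. This is a Gaussian network of finite range. Let $g_j$ be its Green function. Identify $V$ with $V\times\{0\}$, and extend $g$ to each copy of $V$ and by zero between copies.

Paths with no $\Z^3$ step contribute $\sum_n(J^{(j)})^n$ to $g_j$, which increases to $g$. The kernel of the $V$ coordinate is at most $e^{\lambda_js}p_s$. It is therefore at most $e\,p(s)$ for $s\leq1/\lambda_j$, and at most $e\,p(1/\lambda_j)$ afterwards. As $\Z^3$ is transient, the other paths contribute at most
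\begin{align}
\eta_j=e\lambda_j\int_0^{1/\lambda_j}sp(s)\,ds+C\,p(1/\lambda_j)/\lambda_j\longrightarrow0.
\end{align}
Thus $g_j\leq g+\eta_j$. By Eq.~(\ref{count}), $g_j\to g$ uniformly.

We claim that the laws of $(K,U)$ under $\langle\cdot\rangle$ are tight as $j\to\infty$. For $U$, this is Eq.~(\ref{law}). Equation~(\ref{var}) gives $1/U\leq\eta+\eta_j+g_0\mathcal N(\eta)/M$ for every $\eta>0$, so $M$ is tight too. To locate $K$, fix $m$ and $\varepsilon>0$. Choose finite sets $\{o\}=W_0\subset\dots\subset W_m\subset V$ such that the total coupling $J$ from $W_i$ to $V\setminus W_{i+1}$ is at most $\varepsilon/m$. By Eq.~(\ref{rule}), an edge is occupied with probability at most $C(1+a^2)$ times its coupling. So the event $\{M\leq m,\ K\not\subset W_m\}$ has probability at most $C\varepsilon+o(1)$. This proves the claim, and shows that $K\subset V$ in the limit.

The same edge bound shows that, for finite $A\subset V$, the event $\{K=A,\ \varphi_o>0\}$ can be approximated uniformly in large $j$ by events involving finitely many edges. Its probability therefore converges to that in the original network, for each $a$. Every limit law of $(K,U)$ thus satisfies Eq.~(\ref{Boltz}). Uniqueness of Laplace transforms shows that there is only one limit law, and we use it to define $U$.

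Equation~(\ref{law}) passes to the limit, so $U$ has no atoms. Equations~(\ref{key}), (\ref{B2}) and (\ref{B3}) follow from Fatou's lemma and the uniform convergence of $g_j$. Equation~(\ref{B1}) follows by taking the limit in the bound for each $y$, after doubling $C$. All these statements therefore hold on every Gaussian network.

\subsubsection{Derivation of the scaling relations}\label{S27}

\emph{Proof of Theorem~\ref{T3}.} Since $tn(t)\leq r(t)$, the upper bound is Eq.~(\ref{key}). The lower bound follows from Eq.~(\ref{law}) and the Cauchy--Schwarz inequality, which give
$c/t\leq\langle\one_{t<U\leq2t}\rangle^2\leq n(t)\chi_{2t}$. \qed

\emph{Proof of Theorem~\ref{T2}.} A unit with $\varphi_o\leq0$ is isolated, and this event has probability $\Psi(a)$. By Eq.~(\ref{Boltz}),
\begin{align}
\theta(a)=1-\Psi(a)-\Psi(|a|),\quad \chi(a)=\Psi(a)+\langle Me^{-a^2U/2}\rangle,\quad F(a,h)=e^{-h}\Psi(a)+\langle e^{-a^2U/2-hM}/M\rangle.\label{obs}
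\end{align}
The first formula gives $\beta=1$. The second gives, for $\eta>0$ and $0<|a|<1$,
\begin{align}
\chi_t\leq\sqrt e\,\chi(-t^{-1/2}),\qquad \chi(a)\leq1+\chi_{|a|^{-2-\eta}}+e^{-|a|^{-\eta}/4}\chi(a/\sqrt2).
\end{align}
Hence $\chi_t=t^{\gamma/2+o(1)}$, and Theorem~\ref{T3} yields $n(t)=t^{-1-\gamma/2+o(1)}$.

If $0<s<2+\gamma$, then $\langle U^{s/2}/M\rangle<\infty$. For $x\geq0$, we have $|e^{-x}-\sum_{i\leq s/2}(-x)^i/i!|\leq C_sx^{s/2}$. Apply this with $x=a^2U/2$ in Eq.~(\ref{obs}). Since $\Psi$ is analytic and $e^{-hM}\leq1$, $F$ has order $s$. Thus $\alpha\leq-\gamma$.

Conversely, suppose that Eq.~(\ref{order}) holds at $h=0$. The function $\kappa=F(\cdot,0)-\Psi$ is even. It is therefore within $O(|a|^s)$ of a polynomial in $a^2$ of degree at most $s/2$. For an integer $k>s/2$,
\begin{align}
\sum_{j=0}^k(-1)^j\binom kj\kappa\big(\sqrt j\,a\big)=\big\langle(1-e^{-a^2U/2})^k/M\big\rangle\geq(1-e^{-1/2})^k\,n(a^{-2}).\label{diff}
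\end{align}
The left side is $O(|a|^s)$, so $s\leq2+\gamma$. Thus $\alpha_0\geq-\gamma$, and $\alpha=\alpha_0=-\gamma$.

Finally, for every $m>0$,
\begin{align}
\langle\one_{U>t}\rangle-m\,n(t)\leq\langle\one_{M>m}\rangle\leq\langle\one_{U>t}\rangle+\chi_t/m.
\end{align}
Take $m=c_1\sqrt t\,\chi_t$ with $c_1$ small. By Eqs.~(\ref{main}) and (\ref{law}), both outer expressions are of order $t^{-1/2}$. Since $m=t^{(1+\gamma)/2+o(1)}$ and the tail is monotone in $m$, we obtain $\delta=1+\gamma$. \qed

\subsection{Application to networks with a spectral dimension}\label{S3}

We prove Theorem~\ref{T4}. Constants may now depend on the network. Put $\gamma_d=\max\{1,4/(d-2)\}$.

\subsubsection{Upper bound on the susceptibility}

Suppose that $p(s)\leq Cs^{-d'/2}$, with $d'>2$ and $d'\neq6$. Equation~(\ref{count}) gives $\mathcal N(\eta)\leq C\eta^{-d'/(d'-2)}$. Decompose the sum in Eq.~(\ref{B2}) over dyadic values of $g(o,y)$. The sum is at most $Ct^{d'/(d'-2)-3/2}$ if $d'<6$, and it is bounded if $d'>6$. Also, $\chi_1<\infty$ by Eq.~(\ref{key}). Summing Eq.~(\ref{B2}) over dyadic $t$ gives
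\begin{align}
\chi_t\leq Ct^{\gamma_{d'}/2}.\label{up}
\end{align}
Letting $d'\uparrow d$, we get $\chi_t\leq t^{\gamma_d/2+o(1)}$.

\subsubsection{Lower bound on the susceptibility}

By Eqs.~(\ref{main}) and (\ref{B3}),
\begin{align}
\chi_{2t}\geq c/r(t)\geq c\sqrt t/\log(1+t),\label{low1}
\end{align}
and the logarithm is absent for finite range. This settles the case $d\geq6$.

For $d<6$, put $f(y)=\int_S^{2S}p_s(o,y)\,ds\leq g(o,y)$. Then $\sum_yf=S$, $f\leq Sp(S)$ and $\sum_yf^2\geq S^2p(4S)$. Vertices with $f<Sp(4S)/2$ contribute at most $S^2p(4S)/2$ to the last sum. The sum of $f$ over the other vertices is therefore at least $Sp(4S)/(2p(S))$. By Eq.~(\ref{B1}),
\begin{align}
\chi_t\geq c\,S\,\frac{p(4S)}{p(S)}\qquad\text{whenever }Sp(4S)\geq2C/t.\label{low2}
\end{align}
The choice $S=t^{2/(d-2)-\eta}$, with $\eta>0$ arbitrarily small, gives $\chi_t\geq t^{\gamma_d/2-o(1)}$.

\subsubsection{Critical exponents}

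We have shown that $\chi_t=t^{\gamma_d/2+o(1)}$. By Eq.~(\ref{obs}),
\begin{align}
\chi(a)=\Psi(a)+\int_0^\infty e^{-v}\chi_{2v/a^2}\,dv,\label{abel}
\end{align}
so $\gamma$ exists and equals $\gamma_d$.

For finite range, the theorems of Gromov, Trofimov and Varopoulos give a dichotomy (see Secs.~5 and 14 of Ref.~\cite{Woess}). Either the network has polynomial growth of integer degree $d$ and $p(s)\asymp s^{-d/2}$ for large $s$, or $p$ decays faster than every power. Transience forces $d\geq3$.

If $d\neq6$, use Eq.~(\ref{up}) with $d'=\min\{d,7\}$. Use Eq.~(\ref{low1}) without the logarithm if $d>6$, and Eq.~(\ref{low2}) with $S=ct^{2/(d-2)}$ if $d<6$. These give $\chi_t\asymp t^{\gamma/2}$ for large $t$. Then $\chi(\pm a)\asymp a^{-\gamma}$ by Eq.~(\ref{abel}), and $n(t)\asymp t^{-1-\gamma/2}$ by Theorem~\ref{T3}. Since $1+\gamma/2\leq3<4$, the identity in Eq.~(\ref{diff}) with $k=4$ gives $F_{\rm sing}(a)\asymp a^{2+\gamma}$. Together with $\theta(a)\asymp a$, this proves Eq.~(\ref{amp}). \qed

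\end{document}
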